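\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\okf}{\mathbb{K}_{\mathrm{orb}}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[A fixed point formula for full orbifold $K$-theory]{A fixed point formula for the integral full orbifold $K$-theory of symplectic quotients}
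\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Hamiltonian $T$-space and let $H\subseteq T$ be a subtorus. We determine the {\bf integral full orbifold $K$-theory} of the orbifold $[M/\!/H]$ as an abelian group, torsion included. If a component of the moment map is proper and bounded below on the level set, then the $K$-theory of each sector splits along the critical set. This turns a theorem of Goldin, Harada and Holm into a necessary and sufficient condition and removes its other hypotheses. For compact $M$, and for many noncompact $M$, we then give a closed formula in terms of the $K$-theory of $M^T$ and determinants of isotropy weights. In particular, if $K^*(M)$ is torsion-free, then so is the full orbifold $K$-theory of every abelian quotient of $M$. Finally, we show that this last statement holds for a compact connected Lie group $G$ if and only if $\pi_1(G)$ is torsion-free.
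\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we compute the additive group of the {\bf integral full orbifold $K$-theory} of an abelian symplectic quotient from the fixed point data of the manifold being reduced. Goldin, Harada and Holm \cite{GHH} gave sufficient conditions for this group to be torsion-free. They verified them for toric orbifolds, for certain circle quotients of GKM spaces, and for quotients with semilocally Delzant critical sets. We replace their conditions by an exact formula, and we decide for which nonabelian groups the resulting absence of torsion persists.

Let $T$ be a compact torus and $(M,\omega,\Phi)$ a Hamiltonian $T$-space. We allow $M$ to have components of different dimensions. For $\xi\in\t$ put $\Phi^\xi=\langle\Phi,\xi\rangle$, and let $T^\xi$ be the closure of the one-parameter subgroup generated by $\xi$. We call $\xi$ {\bf generic} if $T^\xi=T$, that is, if no nonzero weight vanishes on $\xi$. Let $H\subseteq T$ be a connected subtorus with moment map $\Phi_H:M\to\h^*$, let $\eta$ be a regular value of $\Phi_H$, and set
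\[
Z=\Phi_H^{-1}(\eta),\qquad \X=[Z/H].
\]
Full orbifold $K$-theory was introduced in \cite{JKK}, and its integral version for abelian quotients in \cite{GHHK}. For $i\in\{0,1\}$ we write
\[
\okf^i(\X)=\bigoplus_{t\in H}K^i_H(Z^t),
\]
where $K_H^*$ is Atiyah--Segal equivariant $K$-theory \cite{Seg}, taken in its representable form on noncompact spaces. The group studied in \cite{GHH} is $\okf^0(\X)$. Throughout, we consider only the additive structure.

The main theorem of \cite{GHH} states that $\okf^0(\X)$ is torsion-free if there is a $\xi\in\t$ with the following properties: (1) $H\subseteq T^\xi$; (2) $f=\Phi^\xi|_Z$ is proper and bounded below; (3) each $\Crit(f|_{Z^t})$ has finitely many components; and each such component $C$ has (4a) $K^0_H(C)$ torsion-free and (4b) $K^1_H(C)=0$. Our first result shows that (1), (3) and (4b) can be dropped, and that (4a) is then necessary as well as sufficient.

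\begin{theorem}\label{thm:split}
Suppose that $f=\Phi^\xi|_Z$ is proper and bounded below for some $\xi\in\t$. Then for every $t\in H$ and $i\in\{0,1\}$ there is an isomorphism of groups
\[
K^i_H(Z^t)\cong\prod_C K^i_H(C),
\]
where $C$ runs over the components of $\Crit(f|_{Z^t})$. In particular, $\okf^i(\X)$ is torsion-free if and only if all the groups $K^i_H(C)$ are.
\end{theorem}

The sets $C$ are themselves level sets of moment maps, and one would like an answer that refers only to $M^T$. To state it, we write $[D]$ for the class of a finitely generated abelian group $D$ in the Grothendieck group of such groups under {\bf direct sum}. This Grothendieck group is free on the classes of the indecomposable groups $\Z$ and $\Z/p^r$. Hence $[D]$ determines $D$ up to isomorphism.

Fix a generic $\xi\in\t$. For a nonzero weight $\alpha$, let $\alpha^+=\pm\alpha$ be the choice of sign that is positive on $\xi$. Let $A$ be a finite list of nonzero weights, with repetitions allowed. A sublist $I$ is an {\bf $H$-basis} if its restriction to $\h$ is a basis of $\h^*$. In that case let
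\begin{itemize}
\item $d(I)$ be the absolute value of the determinant of $I|_\h$ with respect to the weight lattice $\h^*_\Z$;
\item $n(I)$ be the number of members of $I$ that are negative on $\xi$;
\item $\cone(I)\subseteq\h^*$ be the open cone spanned by the $\alpha^+|_\h$ for $\alpha\in I$.
\end{itemize}
For $x\in\h^*$ and $k=1,2$ define
\begin{equation}\label{eq:m}
m_k(A,x)=\sum_{I\,:\;x\in\cone(I)}(-1)^{n(I)}\,d(I)^k ,
\end{equation}
the sum being over $H$-bases $I\subseteq A$. If $H$ is trivial, the only $H$-basis is the empty list and $m_k=1$.

For a component $F$ of $M^T$, let $A_F$ be the list of weights of its normal bundle. We choose signs so that the local normal form is $\Phi=\Phi(F)+\frac12\sum_{\alpha\in A_F}|v_\alpha|^2\alpha$. A {\bf wall} is a proper affine subspace of $\h^*$ of the form $\Phi_H(F)+\operatorname{span}(J|_\h)$ with $J\subseteq A_F$. A {\bf chamber} is a component of the complement of the walls. Here is our main theorem. Its hypotheses hold for every compact $M$ and every generic $\xi$.

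\begin{theorem}\label{thm:main}
Suppose that $M^T$ is compact and that $\Phi^\xi$ is proper and bounded below on $M$ for a generic $\xi\in\t$. Let $H\subseteq T$ be any subtorus, $\eta$ any regular value of $\Phi_H$, and $\eta'$ a point of a chamber whose closure contains $\eta$. Then for $i\in\{0,1\}$ the groups $K^i_H(Z)$ and $\okf^i(\X)$ are finitely generated, and
\begin{align}
[K^i_H(Z)]&=\sum_{F}m_1\bigl(A_F,\eta'-\Phi_H(F)\bigr)\,[K^i(F)],\label{eq:main1}\\
[\okf^i(\X)]&=\sum_{F}m_2\bigl(A_F,\eta'-\Phi_H(F)\bigr)\,[K^i(F)],\label{eq:main2}
\end{align}
where $F$ runs over the components of $M^T$.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, every indecomposable summand of $\okf^i(\X)$ is isomorphic to a summand of $K^i(M)$. In particular, if $K^i(M)$ has no $p$-torsion, then neither does $\okf^i(\X)$. If $M^T$ is finite, then $\okf^0(\X)$ is free and $\okf^1(\X)=0$.
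\end{corollary}

This covers quotients of GKM spaces by subtori of every dimension, a generalization proposed in \cite[\S5]{GHH}.

It is natural to ask whether Corollary~\ref{cor:main} needs the group to be abelian. Let $G$ be a compact connected Lie group, let $(M,\omega,\mu)$ be a compact Hamiltonian $G$-space, and suppose that $0$ is a regular value of $\mu$. Put $Z=\mu^{-1}(0)$ and $\X=[Z/G]$. As in \cite{JKK}, the full orbifold $K$-theory is additively the $K$-theory of the inertia stack:
\[
\okf^i(\X)=\bigoplus_{(g)}K^i_{G^g}(Z^g).
\]
Here $G^g$ is the centralizer of $g$, and the sum is over conjugacy classes.

\begin{theorem}\label{thm:nonab}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item For every $M$ as above, each indecomposable summand of $K^i_G(Z)$ is isomorphic to a summand of $K^i(M)$.
\item If $\pi_1(G)$ is torsion-free, the same is true of $\okf^i(\X)$.
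\item If $\pi_1(G)$ has $p$-torsion, there is a connected $M$ as above such that $K^*(M)$ is torsion-free and $\okf^0(\X)$ has $p$-torsion.
\end{enumerate}
\end{theorem}

For products of unitary, special unitary and symplectic groups we again obtain a closed formula for $\okf^i(\X)$; see Proposition~\ref{prop:nonabformula}.

Several earlier results are close to ours. Harada and Landweber \cite{HaL}, following Vezzosi and Vistoli \cite{VV}, showed that the relevant $K$-theoretic Euler classes are not zero divisors, and deduced Kirwan surjectivity in $K$-theory. When $H$ is trivial and $M$ is compact, Theorem~\ref{thm:split} is a $K$-theoretic form of Frankel's theorem \cite{Fra}. That case follows from the work of Pomerleano and Teleman \cite{PT}; see also Bai and Pomerleano \cite{BP}. The device of detecting an integral splitting modulo every integer also appears in \cite{PT}, where the Kirwan map in integral cohomology is split after inverting the orders of the stabilizers. We invert nothing.

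Our wall-crossing argument is a topological version of the grade restriction windows of Ballard, Favero and Katzarkov \cite{BFK} and of Halpern-Leistner \cite{HL}. For algebraic actions on projective manifolds, Proposition~\ref{prop:wall} is the $K$-theoretic counterpart of their semiorthogonal decompositions. In that setting the qualitative statements above on the absence of torsion can also be extracted from \cite{HL,HLP}. Iterated wall crossing was used by Guillemin and Kalkman \cite{GK} for integrals, and by Metzler \cite{Met} to compute Betti numbers and signatures recursively. The polarized cones in \eqref{eq:m} are those of the Guillemin--Lerman--Sternberg formula \cite{GLS}. To our knowledge, Theorem~\ref{thm:split} for orbifolds, the closed formulas, and the dichotomy in Theorem~\ref{thm:nonab} are new.

Section~\ref{sec:morse} contains the technical lemmas. We prove Theorem~\ref{thm:split} in Section~\ref{sec:split} and the main theorem in Section~\ref{sec:main}. Examples follow in Section~\ref{sec:examples}. The last two sections prove Theorem~\ref{thm:nonab}.

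\section{Morse--Bott theory and wall crossing on level sets of moment maps}\label{sec:morse}

We use two standard facts without further comment. First, if a compact Lie group acts with finite stabilizers on a compact manifold, possibly with boundary, then the equivariant $K$-groups are finitely generated. This follows by induction over a finite equivariant cell decomposition. Second, the level sets of a proper torus moment map near a regular value are equivariantly diffeomorphic, by Ehresmann's theorem. We write $\t_y$ for the Lie algebra of the stabilizer of a point $y$.

Our first lemma is a slightly sharper form of \cite[Lemma 2.2]{GHH}.

\begin{lemma}\label{lem:morse}
For every $\xi\in\t$, the function $f=\Phi^\xi|_Z$ is Morse--Bott. A point $y\in Z$ is critical if and only if $\t_y$ meets $\xi+\h$. For each critical component $C$ there is a unique $\zeta_C\in\xi+\h$ that fixes $C$. The normal bundle of $C$ in $Z$ is the restriction of the normal bundle of $M^{\zeta_C}$ in $M$. Its positive and negative parts $\nu^\pm$ are the $T$-equivariant complex subbundles on which $\zeta_C$ has positive and negative weights.
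\end{lemma}

\begin{proof}
By the Lagrange multiplier rule, $y$ is critical if and only if $d\Phi^\zeta_y=0$ for some $\zeta\in\xi+\h$, that is, if and only if such a $\zeta$ lies in $\t_y$. Since $\t_y\cap\h=0$, this $\zeta$ is unique. Since $\t_{y'}\subseteq\t_y$ for $y'$ near $y$, it is locally constant on $\Crit(f)$. So $\Crit(f)=Z\cap M^\zeta$ near $y$.

Choose an invariant compatible almost complex structure. Write $\mathsf T_yM=\mathsf T_yM^\zeta\oplus\nu_y$, where $\nu_y$ is the sum of the nontrivial weight spaces of $T^\zeta$. By invariance, $d\Phi_y$ vanishes on $\nu_y$. Hence $\nu_y\subseteq\mathsf T_yZ$, and $M^\zeta$ is transverse to $Z$. On $Z$, the functions $f$ and $\Phi^\zeta$ differ by a constant, and $y$ is critical for $\Phi^\zeta$ on $M$. The Hessian of $f$ on $\nu_y$ is therefore that of $\Phi^\zeta$, namely $\sum_\alpha\langle\alpha,\zeta\rangle|v_\alpha|^2$.
\end{proof}

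The Atiyah--Bott lemma of \cite{HaL,VV} uses the fact that one extreme coefficient of the Euler class is a unit. Using both extreme coefficients gives division with remainder.

Let a torus $L$ act on a compact connected space $C$, and let $S\subseteq L$ be a circle that acts trivially. Choose a character $z$ of $L$ that restricts to an isomorphism $S\to S^1$. By \cite{Seg},
\[
K^i_L(C)=\mathcal N[z,z^{-1}],\qquad\text{where }\mathcal N=K^i_{L/S}(C).
\]
For $r\ge0$ put $B_r=\bigoplus_{0\le j<r}\mathcal Nz^j$.

\begin{lemma}\label{lem:division}
Let $\nu$ be a complex $L$-bundle on $C$ whose $S$-weights $w_1,\dots,w_n$ are all nonzero. Put $d=\sum|w_j|$ and $e=\lambda_{-1}(\nu^*)$. Then multiplication by $e$ is injective on $K^i_L(C)$, and
\[
K^i_L(C)=e\,K^i_L(C)\oplus B_d .
\]
In particular, multiplication by $e$ has an additive left inverse. Moreover, for $r\ge d$ the group $\{y: ey\in B_r\}$ is isomorphic to $\mathcal N^{\oplus(r-d)}$.
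\end{lemma}

\begin{proof}
Write $\nu=\bigoplus_w\nu_w\otimes z^w$, where the $\nu_w$ are $L/S$-bundles. The two extreme coefficients of the Laurent polynomial $\lambda_{-1}(\nu_w^*z^{-w})$ are $1$ and $\pm\det\nu_w^*$. Hence $e$ is a unit times a monic polynomial $\varphi\in K^0_{L/S}(C)[z]$ of degree $d$ with invertible constant term. Multiplication by $\varphi$ preserves the lowest degree of a nonzero element and raises its highest degree by $d$. So it is injective, and $\varphi y\in B_r$ if and only if $y\in B_{r-d}$. Finally, any element can be moved into $B_d$ by subtracting multiples of $\varphi$ that cancel its extreme terms.
\end{proof}

We can now cross a wall.

\begin{proposition}\label{prop:wall}
Let $T=S\times H$, where $S$ is a circle with lattice generator $\gamma\in\s$. Let $v\in\t^*$ vanish on $\h$ and satisfy $\langle v,\gamma\rangle=1$. Let $(Y,\omega,\Phi)$ be a Hamiltonian $T$-space in which every $\t_y$ is $0$ or $\s$. Suppose that $\lambda_0\in\t^*$ and $\epsilon>0$ are such that $Y_\epsilon=\Phi^{-1}(\lambda_0+[-\epsilon,\epsilon]v)$ is compact and $Y_\epsilon^S\subseteq\Phi^{-1}(\lambda_0)$. Put $Z_\pm=\Phi^{-1}(\lambda_0\pm\epsilon v)$. Then
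\[
[K^i_T(Z_+)]-[K^i_T(Z_-)]=\sum_C\kappa(C)\,[K^i_{T/S}(C)],
\]
where $C$ runs over the components of $Y_\epsilon^S$, and $\kappa(C)$ is the sum of the $S$-weights on $\mathsf TY|_C$.
\end{proposition}

\begin{proof}
The group $H$ acts locally freely on $Y$, and $Y_\epsilon$ is a cobordism from $Z_-$ to $Z_+$ inside a level set of $\Phi_H$. By Lemma~\ref{lem:morse}, $\Phi^\gamma$ is a Morse--Bott function on $Y_\epsilon$ with critical set $Y^S_\epsilon$. The Thom isomorphism gives $K^*_T(Y_\epsilon,Z_-)\cong\bigoplus_CK^*_T(C)$. Consider the maps
\[
\bigoplus_CK^*_T(C)\xrightarrow{\ \iota\ }K^*_T(Y_\epsilon)\xrightarrow{\ \rho\ }\bigoplus_CK^*_T(C),
\]
where $\iota$ comes from the pair and $\rho$ is restriction. The composite $\rho\iota$ is multiplication by the Euler classes of the bundles $\nu^-$. By Lemma~\ref{lem:division}, $\iota$ is injective in both degrees. Hence its cokernel is $K^*_T(Z_-)$.

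Let $d_\pm(C)$ be the sum of the absolute values of the $S$-weights on $\nu^\pm$. Choose $r$ at least as large as all the $d_\pm(C)$, and define
\[
\mathcal G=\rho^{-1}\Bigl(\bigoplus_CB_r\Bigr),\qquad
\mathcal G_-=\rho^{-1}\Bigl(\bigoplus_CB_{d_-(C)}\Bigr)
\]
inside $K^i_T(Y_\epsilon)$. Lemma~\ref{lem:division} shows that $K^i_T(Y_\epsilon)=\operatorname{im}\iota\oplus\mathcal G_-$, so $\mathcal G_-\cong K^i_T(Z_-)$. Since $\mathcal G_-\subseteq\mathcal G$, the last assertion of that lemma gives
\[
\mathcal G=\mathcal G_-\oplus(\mathcal G\cap\operatorname{im}\iota)
\cong K^i_T(Z_-)\oplus\bigoplus_CK^i_{T/S}(C)^{\oplus(r-d_-(C))}.
\]
The same argument for $-\Phi^\gamma$ describes the same group $\mathcal G$ in terms of $Z_+$ and $d_+$. All groups in these two descriptions are finitely generated, and $\kappa(C)=d_+(C)-d_-(C)$. Comparing the descriptions proves the proposition.
\end{proof}

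\section{Splitting along the critical set}\label{sec:split}

The torus $H$ acts locally freely on the critical set, so Lemma~\ref{lem:division} does not apply to it. We enlarge $H$ by one circle, and then descend.

\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
The set $Z^t$ is a regular level set in the Hamiltonian $T$-space $M^t$, so we may assume $t=1$. If $\xi\in\h$, then $f$ is constant and there is nothing to prove. So assume $\xi\notin\h$.

The critical values of the proper Morse--Bott function $f$ form a discrete set. Choose regular sublevel sets $\emptyset=Z_0\subset Z_1\subset\cdots$ such that $Z_j\setminus Z_{j-1}$ contains just the $j$th critical level, with critical set $C_j$. The pair $(Z_j,Z_{j-1})$ and the Thom isomorphism give a sequence
\begin{equation}\label{eq:ses}
0\to K^i_H(C_j)\to K^i_H(Z_j)\to K^i_H(Z_{j-1})\to0 .
\end{equation}
We claim that it is exact and split. Fix $n$; we prove the claim for $j\le n$.

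Let $\bar T\subseteq T/H$ be the torus generated by the image $\bar\xi\neq0$ of $\xi$. For a critical component $C\subseteq Z_n$, the torus $T^{\zeta_C}$ fixes $C$, so it meets $H$ in a finite group. It also maps onto $\bar T$. Thus $T^{\zeta_C}\to\bar T$ is a finite covering, whose derivative sends $\zeta_C$ to $\bar\xi$. Choose a nonzero rational vector in the Lie algebra of $\bar T$ close to $\bar\xi$. It generates a circle in $T/H$; let $L\subseteq T$ be the preimage of this circle. The vector also lifts to a generator of a circle $S_C\subseteq L\cap T^{\zeta_C}$. There are finitely many $C$ in $Z_n$, so if the vector is close enough to $\bar\xi$, then each $S_C$ has only nonzero weights on the normal bundle of $C$. Let $\chi:L\to S^1$ be a character with kernel $H$. It is nontrivial on every $S_C$.

The composite $K^*_L(C_j)\to K^*_L(Z_j)\to K^*_L(C_j)$ is multiplication by the Euler class of $\nu^-$. By Lemma~\ref{lem:division} it has a left inverse. So the sequence \eqref{eq:ses}, with $L$ in place of $H$, is split exact as a sequence of groups. Hence for every integer $q\ge0$ the sequence of $R(L)$-modules
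\begin{equation}\label{eq:modq}
0\to K^i_L(C_j)/q\to K^i_L(Z_j)/q\to K^i_L(Z_{j-1})/q\to0
\end{equation}
is exact. The class $1-\chi$ is the Euler class of a line bundle with nonzero $S_C$-weights. By Lemma~\ref{lem:division} again, multiplication by $1-\chi$ is injective on the left term of \eqref{eq:modq}. By induction on $j$, it is injective on all three terms.

Take $q=0$. The Gysin sequence of the circle bundle $Y\times L/H\to Y$ then gives
\[
K^i_H(Y)=K^i_L(Y)/(1-\chi)\qquad\text{for }Y=C_j,\ Z_j,\ Z_{j-1}.
\]
Now apply the snake lemma to multiplication by $1-\chi$ on \eqref{eq:modq}. It shows that \eqref{eq:ses} is exact and stays exact modulo every $q$.

The group $K^i_H(Z_{j-1})$ is a finite direct sum of cyclic groups. Let $y\in K^i_H(Z_j)$ lift the generator of a summand of finite order $q$. Then $qy\in K^i_H(C_j)$, and exactness modulo $q$ gives $qy=qy'$ with $y'\in K^i_H(C_j)$. So $y-y'$ is a lift of order $q$. This proves the claim.

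If there are finitely many critical values, then $Z$ deformation retracts equivariantly onto the last $Z_j$. Otherwise the Milnor sequence gives $K^i_H(Z)=\varprojlim K^i_H(Z_j)$, since the restriction maps are onto in both degrees. In either case the splittings give $K^i_H(Z)\cong\prod_jK^i_H(C_j)$.
\end{proof}

\section{The proof and a corollary of the main theorem}\label{sec:main}

We first treat the case $H=T$, by showing that the two sides of \eqref{eq:main1} jump by the same amount across each wall. For a primitive lattice vector $\gamma\in\t$ generating a circle $S$, we identify the annihilator $\gamma^0\subseteq\t^*$ with the dual of the Lie algebra of $T/S$.

\begin{lemma}\label{lem:jump}
Let $H=T$, and let $\langle v,\gamma\rangle=1$. Suppose that $x\in\gamma^0$ lies in no proper subspace of $\t^*$ spanned by members of $A$, except possibly $\gamma^0$. Then for small $\epsilon>0$,
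\[
m_1(A,x+\epsilon v)-m_1(A,x-\epsilon v)=\Bigl(\sum_{\alpha\in A}\langle\alpha,\gamma\rangle\Bigr)\,m_1(A\cap\gamma^0,x),
\]
where the last factor is computed for the torus $T/S$ and the image of $\xi$.
\end{lemma}

\begin{proof}
A basis $I$ contributes to the difference only if $x$ lies on the boundary of $\cone(I)$. By the hypothesis on $x$, this happens exactly when $I=J\cup\{\alpha\}$, where $J$ is a basis of $\gamma^0$ with $x\in\cone(J)$, and $\langle\alpha,\gamma\rangle\ne0$. The indicator function of $\cone(I)$ then changes by the sign of $\langle\alpha^+,\gamma\rangle$. Since $\gamma$ is primitive, $d(I)=|\langle\alpha,\gamma\rangle|\,d(J)$. So the contribution of $I$ is $\langle\alpha,\gamma\rangle(-1)^{n(J)}d(J)$. Summing over $\alpha$ and $J$ gives the result.
\end{proof}

The induction works equally well for nonabelian groups, and we will need that case in Section~\ref{sec:nonab}. So let $G$ be a compact connected Lie group with maximal torus $T$. Use an invariant inner product to identify $\t\cong\t^*\subseteq\g^*$. Let $R$ be the list of roots that are negative on the generic vector $\xi$, and let
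\[
\fc=\{\lambda\in\t^*:(\lambda,\alpha)>0\text{ for all }\alpha\in R\}
\]
be the open Weyl chamber containing $-\xi$. Put $\hat A_F=A_F\sqcup R$, and define walls in $\t^*$ using the lists $\hat A_F$. When $G=T$ we have $\hat A_F=A_F$ and $\fc=\t^*$.

\begin{proposition}\label{prop:general}
Let $(M,\omega,\mu)$ be a Hamiltonian $G$-space, with $T$-moment map $\Phi$. Suppose that $M^T$ is compact and that $\Phi^\xi$ is proper and bounded below. If $\lambda\in\fc$ lies on no wall, then
\begin{equation}\label{eq:general}
[K^i_T(\mu^{-1}(\lambda))]=\sum_Fm_1\bigl(\hat A_F,\lambda-\Phi(F)\bigr)\,[K^i(F)].
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $\dim T$. If $T$ is trivial, both sides are $[K^i(M)]$. Assume $\dim T>0$.

By the symplectic cross-section theorem \cite[\S26]{GS}, $Y=\mu^{-1}(\fc)$ is a symplectic submanifold of $M$. It is a Hamiltonian $T$-space with proper moment map $\mu|_Y=\Phi|_Y:Y\to\fc$. The symplectic normal space to $Y$ at $y$ is isomorphic, equivariantly for the stabilizer of $y$, to the tangent space of the coadjoint orbit at $\mu(y)$. The point $\mu(y)\in\fc$ is the minimum of $\langle\,\cdot\,,\xi\rangle$ on that orbit, so the weights of this tangent space are $-R$.

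Suppose $y\in Y$ has $\t_y\ne0$, and let $N$ be the component of $M^{\t_y}$ through $y$. The minimum of $\Phi^\xi$ on $N$ is attained on a component $F$ of $M^T$. A vector in $\t$ acts trivially on $N$ if and only if it lies in $\t_y$. Hence the members of $A_F$ that vanish on $\t_y$ span the annihilator $\t_y^0$. Therefore
\begin{equation}\label{eq:onwall}
\mu(y)\text{ lies on the wall }\Phi(F)+\t_y^0 .
\end{equation}
So $T$ acts locally freely over the complement of the walls in $\fc$, and the left side of \eqref{eq:general} is defined and locally constant there. The right side is also locally constant there, since the boundary of $\Phi(F)+\cone(I)$ lies in walls. Both sides vanish when $\langle\lambda,\xi\rangle<\inf\Phi^\xi$. This condition defines a nonempty open subset of $\fc$, because $-\xi\in\fc$.

There are finitely many walls and $\fc$ is convex. So it suffices to compare the jumps of the two sides at a point $\lambda_0\in\fc$ that lies on exactly one wall $\Pi$, where $\Pi$ is a hyperplane. Write $\Pi=\lambda_0+\gamma^0$ with $\gamma$ primitive, and let $S$ be the circle generated by $\gamma$. Choose a complementary subtorus and $v$ as in Proposition~\ref{prop:wall}. By \eqref{eq:onwall}, that proposition applies to the part of $Y$ over a small ball around $\lambda_0$.

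Let $M_1,\dots,M_r$ be the components of $M^S$ that $\Phi$ maps into $\Pi$. The set $Y_\epsilon^S$ is the disjoint union of the sets $Z_j=M_j\cap\mu^{-1}(\lambda_0)$. The $S$-weights on $\mathsf TM$ are constant along $M_j$. Removing the weights $-R$ of the normal space to $Y$, we see that on each component of $Z_j$ the number $\kappa$ equals
\[
\kappa_j=\sum_{\alpha\in\hat A_F}\langle\alpha,\gamma\rangle\qquad\text{for any }F\subseteq M_j .
\]
The jump of the left side of \eqref{eq:general} is therefore $\sum_j\kappa_j[K^i_{T/S}(Z_j)]$.

The centralizer $G^S$ of $S$ is connected. The group $G^S/S$ has maximal torus $T/S$, and its roots are the roots of $G$ that lie in $\gamma^0$. It acts on $M_j$ with moment map $\mu-\lambda_*$, where $\lambda_*$ is the multiple of $\gamma$ that lies in $\Pi$. The image of $\xi$ in $\t/\s$ is generic, and the corresponding component of this moment map differs from $\Phi^\xi$ by a constant. The point $\lambda_0-\lambda_*$ lies in the corresponding open Weyl chamber, since $\lambda_*$ is orthogonal to $\gamma^0$. The list attached to $F\subseteq M_j$ is $\hat A_F\cap\gamma^0$. So the walls for $M_j$, translated by $\lambda_*$, are walls for $M$ properly contained in $\Pi$, and they miss $\lambda_0$. By induction,
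\[
[K^i_{T/S}(Z_j)]=\sum_{F\subseteq M_j}m_1\bigl(\hat A_F\cap\gamma^0,\lambda_0-\Phi(F)\bigr)\,[K^i(F)].
\]

On the right side of \eqref{eq:general}, the terms with $\Phi(F)\notin\Pi$ are constant near $\lambda_0$. Every other $F$ lies in exactly one $M_j$. By Lemma~\ref{lem:jump}, its coefficient jumps by $\kappa_j\,m_1(\hat A_F\cap\gamma^0,\lambda_0-\Phi(F))$. The two jumps agree.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $f=\Phi^\xi|_Z$. For $y\in Z$, the subspace $\t_y+\h$ is rational, and $\xi$ is generic. So by Lemma~\ref{lem:morse}, $y$ is critical if and only if $\t=\h\oplus\t_y$.

Consider the submanifolds $N\subseteq M$ of the following kind: for some subtorus $T_N$ with $\t=\h\oplus\t_N$, the set $N$ is a component of $M^{T_N}$, and $T_N$ is the largest subtorus acting trivially on $N$. Then $\Crit(f)$ is the disjoint union of the sets $N\cap Z$. Each $H$-basis $I\subseteq A_F$ determines exactly one such $N$ containing $F$, by taking $\t_N$ to be the common kernel of $I$. Every $N$ arises in this way, by the argument preceding \eqref{eq:onwall}. In particular there are finitely many $N$, and Theorem~\ref{thm:split} gives
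\begin{equation}\label{eq:sumN}
K^i_H(Z)\cong\bigoplus_NK^i_H(N\cap Z).
\end{equation}

Fix $N$, and let $\xi_N\in\h$ be the projection of $\xi$ along $\t_N$. It is generic in $\h$. On $N$, the functions $\Phi_H^{\xi_N}$ and $\Phi^\xi$ differ by a constant, and $N^H=N^T$. So Proposition~\ref{prop:general} applies to $N$ with $G=H$. The weights of $N$ at $F$ are the restrictions to $\h$ of those $\alpha\in A_F$ that vanish on $\t_N$, and these satisfy $\langle\alpha,\xi_N\rangle=\langle\alpha,\xi\rangle$. The walls for $N$ are among the walls for $M$.

We may move $\eta'$ inside its chamber without changing the numbers $m_k$. Since $\Phi_H|_N$ is proper and $\eta$ is a regular value of it, we may thus assume that its level sets at $\eta$ and $\eta'$ are equivariantly diffeomorphic. Proposition~\ref{prop:general} now shows that $[K^i_H(N\cap Z)]$ is the part of the right side of \eqref{eq:main1} that comes from the pairs $(F,I)$ determining $N$. Together with \eqref{eq:sumN}, this proves \eqref{eq:main1}.

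Finally, apply \eqref{eq:main1} to $M^t$ for each $t\in H$. This space has the same $T$-fixed components as $M$. Its list at $F$ consists of the members of $A_F$ that are trivial on $t$, so its walls are among those of $M$. An $H$-basis $I\subseteq A_F$ is contained in this list for exactly $d(I)$ elements $t\in H$. Hence $K^i_H(Z^t)=0$ for all but finitely many $t$, and summing over $t$ gives \eqref{eq:main2}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:main}]
By \eqref{eq:main2}, an indecomposable summand of $\okf^i(\X)$ occurs in some $K^i(F)$. Theorem~\ref{thm:split}, with $H$ trivial, gives $K^i(M)\cong\bigoplus_FK^i(F)$. The assertions follow.
\end{proof}

\section{Toric orbifolds, GKM spaces and circle quotients}\label{sec:examples}

\begin{example}
Let $M=\C^n$ with the standard torus action and $\Phi(0)=0$. Take $\xi$ generic with positive coordinates. The origin is the only fixed point, and $n(I)=0$ for every $I$. Let $a_1,\dots,a_n\in\h^*_\Z$ be the weights of $H$. For the toric orbifold $\X$, compact or not, $\okf^0(\X)$ is free of rank $\sum_I\det(a_I)^2$. The sum is over the bases among the $a_j$ whose open cone contains $\eta'$. For the weighted projective space $\P(b_1,\dots,b_n)$ the rank is $\sum b_j^2$. The absence of torsion in these cases was known \cite{GHH,GHHK}.
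\end{example}

\begin{example}
Corollary~\ref{cor:main} applies to every compact GKM space, and in particular to every coadjoint orbit, for all $H$ and all regular $\eta$. Consider the orbit of type $B_3$ through the short root $L_1$, studied in \cite[\S6]{GHH}. Its fixed points map to $\pm L_1,\pm L_2,\pm L_3$. Let $H$ be the two-dimensional subtorus on which $L_3$ vanishes. Take $\eta=(x,y)$ with $x>0$ and $0<y<1-x$, and take $\xi$ close to $-L_1$. The cones at all fixed points other than $L_1$ lie in the half-plane $x\le0$. At $L_1$ the weights $-L_1$, $-L_1\pm L_3$, $-L_1\pm L_2$ restrict to $(-1,0)$ three times and to $(-1,\pm1)$. The point $\eta-(1,0)$ lies in three cones of determinant $1$ and in one of determinant $2$. Hence $K^0_H(Z)\cong\Z^5$ and $\okf^0(\X)\cong\Z^7$.
\end{example}

\begin{example}
For $H=T=S^1$ and $\xi=1$, formula \eqref{eq:main2} reads
\[
[\okf^i(\X)]=\sum_{\Phi(F)<\eta'}\Bigl(\sum_{w\in A_F}w|w|\Bigr)[K^i(F)].
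\]
Negative coefficients can cancel torsion. Let $D\subseteq\P^n$ be a smooth subvariety of codimension $c\ge2$ with torsion in $K^0(D)$, for instance an Enriques surface. Let $M$ be the blow-up of $\P^1\times\P^n$ along $\{0\}\times D$, with the circle rotating $\P^1$. In increasing order, the fixed components are the blow-up of $\P^n$ along $D$, with weight $1$; a copy of $D$, with weights $1,-1,\dots,-1$; and $\P^n$. In the first chamber we get $[K^0(\P^n)]+(c-1)[K^0(D)]$. Passing $D$ adds $(1-c)[K^0(D)]$, and the torsion disappears. So the hypothesis on $K^i(M)$ in Corollary~\ref{cor:main} is not necessary for an individual quotient. The exact criterion is the vanishing of the torsion terms in \eqref{eq:main2}.
\end{example}

\section{Nonabelian quotients}\label{sec:nonab}

Let $M$ be a compact Hamiltonian $G$-space with $0$ a regular value, and keep the notation of Proposition~\ref{prop:general}. Let $W$ be the Weyl group. We use three classical facts, in which $Y$ is a compact $G$-space.
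\begin{enumerate}
\item[(a)] The group $K^i_G(Y)$ is a direct summand of $K^i_T(Y)$ \cite[Proposition 4.9]{Ati}.
\item[(b)] If $\pi_1(G)$ is torsion-free, then $K^i_T(Y)\cong R(T)\otimes_{R(G)}K^i_G(Y)$ \cite{McL}, and $R(T)$ is a free $R(G)$-module of rank $|W|$ \cite{Ste}.
\item[(c)] If $\pi_1(G)$ is torsion-free, or equivalently if $[G,G]$ is simply connected, then every centralizer $G^g$ is connected \cite[Theorem 3.4]{Bor}.
\end{enumerate}
Fix a point $\lambda\in\fc$ on no wall, so close to $0$ that $\mu^{-1}(\lambda)$ is $T$-equivariantly diffeomorphic to $Z$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonab}, parts (1) and (2)]
By Proposition~\ref{prop:general}, $[K^i_T(Z)]$ is an integer combination of the classes $[K^i(F)]$. Together with (a) and the isomorphism $K^i(M)\cong\bigoplus_FK^i(F)$, this proves (1).

For (2), represent each conjugacy class by an element $t\in T$. By (c), $G^t$ is a compact connected group with maximal torus $T$. The manifold $M^t$ is a compact Hamiltonian $G^t$-space with regular zero level $Z^t$. It has the same $T$-fixed set as $M$, so $K^i(M^t)\cong K^i(M)$. Now apply (1) to each sector.
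\end{proof}

\begin{proposition}\label{prop:nonabformula}
If $\pi_1(G)$ is torsion-free, then
\[
|W|\,[K^i_G(Z)]=\sum_Fm_1\bigl(\hat A_F,\lambda-\Phi(F)\bigr)\,[K^i(F)].
\]
If $[G,G]$ is a product of groups $SU(n)$ and $Sp(n)$, then also
\[
|W|\,[\okf^i(\X)]=\sum_Fm_2\bigl(\hat A_F,\lambda-\Phi(F)\bigr)\,[K^i(F)].
\]
\end{proposition}

\begin{proof}
The first formula is Proposition~\ref{prop:general} combined with (b).

Centralizers of elements in $SU(n)$ and $Sp(n)$ have the forms $S(\prod U(n_j))$ and $Sp(a)\times Sp(b)\times\prod U(n_j)$. So under the second hypothesis each $G^t$ is connected and has torsion-free fundamental group. Its Weyl group is the stabilizer $W_t$ of $t$, and the conjugacy class of $t$ meets $T$ in $|W|/|W_t|$ points. By (b),
\[
|W|\,[\okf^i(\X)]=\sum_{t\in T}|W_t|\,[K^i_{G^t}(Z^t)]=\sum_{t\in T}[K^i_T(Z^t)].
\]
Apply Proposition~\ref{prop:general} to the $G^t$-space $M^t$. Its list at $F$ consists of the members of $\hat A_F$ that are trivial on $t$. As before, each basis $I\subseteq\hat A_F$ is counted for exactly $d(I)$ elements $t$.
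\end{proof}

\section{Groups with torsion in the fundamental group}\label{sec:counter}

It remains to prove part (3) of Theorem~\ref{thm:nonab}. The source of the torsion is a disconnected centralizer. We first build a model for the group $P=PU(p)$, where $p$ is prime.

Let $T_P\subseteq P$ be the diagonal torus, and let $e_1,\dots,e_p$ be the standard basis of $\C^p$. Fix a primitive $p$th root of unity $\zeta$. Let $a\in P$ be the class of $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, and let $b\in P$ be the class of the cyclic shift $e_j\mapsto e_{j+1}$. These two elements commute in $P$, and the centralizer of $a$ is $P^a=T_P\rtimes\langle b\rangle$.

\begin{lemma}\label{lem:model}
There are a compact connected Hamiltonian $P$-space $(X,\omega_X,\mu_X)$ and a component $F$ of $X^a$ with the following properties.
\begin{enumerate}
\item The group $K^*(X^{T_P})$ is torsion-free.
\item The torus $T_P$ fixes $F$, the group $\langle b\rangle$ preserves $F$ and acts freely on it, and $\mu_X(F)=0$.
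\item The manifold $Q=F/\langle b\rangle$ has $p$-torsion in $K^0(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve and $\tau\in E$ a point of order $p$. Let $X_1$ be the quotient of $E\times(\P^{p-1})^p$ by the free action of order $p$ generated by
\[
(u;\ell_1,\dots,\ell_p)\mapsto(u+\tau;\ell_2,\dots,\ell_p,\ell_1).
\]
The diagonal action of $P$ on $(\P^{p-1})^p$ descends to $X_1$. A point of $X_1$ is fixed by $a$ exactly when all the $\ell_j$ are coordinate lines. So $X_1^a=X_1^{T_P}$ is a disjoint union of elliptic curves. One of them is
\[
F_1=\{[u;e_1,\dots,e_p]:u\in E\}\cong E,
\]
and $b$ acts on it as translation by $-\tau$.

Next consider the Quot scheme of subsheaves of $\mathcal O_E^{\oplus p}$ of colength $p$. It is a smooth projective variety with an action of $PGL_p(\C)$. It has an invariant morphism to $E$, which sends a subsheaf to the sum of the points in the support of the quotient, counted with multiplicity. Translating by $u\in E$ changes this sum by $pu$, so the morphism is a submersion. Let $X_2$ be its fiber over $0$.

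A subsheaf is fixed by $a$ if and only if it has the form $\bigoplus_j\mathcal O_E(-D_j)$ for effective divisors $D_j$, and it is then fixed by $T_P$ (compare \cite{Bif}). Thus $X_2^a=X_2^{T_P}$ is the disjoint union, over $n_1+\dots+n_p=p$, of the fibers over $0$ of the sum maps $\prod_j\Sym^{n_j}E\to E$. For $n>0$ the sum map $\Sym^nE\to E$ is the projectivization of a vector bundle. So each of these fibers is an iterated projective bundle over a power of $E$. The choice $n_1=\dots=n_p=1$ gives the component
\[
F_2=\{(x_1,\dots,x_p)\in E^p:\textstyle\sum x_j=0\},
\]
on which $b$ permutes the coordinates cyclically.

Let $F=F_1\times F_2$, and let $X$ be the component of $X_1\times X_2$ that contains $F$. Give $X$ a $P$-invariant K\"ahler form. The action is Hamiltonian because $P$ is semisimple. Property (1) follows from the projective bundle theorem, since tori have torsion-free $K$-theory. For (2), only the value of the moment map needs comment. Since $F$ is connected and fixed by $T_P$, its image is a single point of $\t_P^*$. This point is fixed by $b$, so it is $0$.

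For (3), observe that $Q$ fibers over $E/\langle\tau\rangle$ with fiber $F_2$, and that $0\in F_2$ gives a section. So $\pi_1(Q)=H_1(F_2)\rtimes\Z^2$, where $\Z^2$ acts through a surjection onto $\langle b\rangle$. As a $\langle b\rangle$-module, $H_1(F_2)\cong\Z[\zeta]^{\oplus2}$, and $\Z[\zeta]/(1-\zeta)=\Z/p$. Hence $H_1(Q)\cong\Z^2\oplus(\Z/p)^2$. It follows that $Q$ carries a line bundle $\mathcal L$ of order $p$. The class $x=[\mathcal L]-1$ is nilpotent, and it is nonzero because its first Chern class is nonzero. The relation $(1+x)^p=1$ gives $px\in x^2K^0(Q)$. Iterating, we find that a power of $p$ kills $x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonab}, part (3)]
We transport the model $X$ to the group $G$ in four steps.

\emph{Step 1: a commuting pair.}
Let $\tilde G$ be the universal cover of $[G,G]$, with maximal torus $\tilde T$. The kernel of $\tilde G\to G$ is the torsion subgroup of $\pi_1(G)$, so it contains a central element $c$ of order $p$. Let $\tilde h\in\tilde G$ represent a Coxeter element $w$ of the Weyl group. The group $\tilde T^w$ is finite, so $\tilde h$ has finite order and $t\mapsto w(t)t^{-1}$ is an isogeny of $\tilde T$. Hence there is an element $\tilde g\in\tilde T$ of finite order with $\tilde h\tilde g\tilde h^{-1}=c\tilde g$. The images $g,h\in G$ generate a finite abelian group $\Gamma$.

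Choose an irreducible unitary representation $V'$ of $\tilde G$ on which $c$ acts nontrivially, and let $\zeta^{-1}$ be the scalar by which it acts. The center of $\tilde G$ acts by scalars, so we obtain a homomorphism
\[
G\to G/Z(G)=\tilde G/Z(\tilde G)\to PU(V').
\]
Any nonzero subspace of $V'$ that is invariant under $\tilde g$ and $\tilde h$ contains a common unit eigenvector $u$ of $\tilde g$ and $\tilde h^p$. The vectors $u,\tilde hu,\dots,\tilde h^{p-1}u$ have distinct $\tilde g$-eigenvalues, and they span an invariant $p$-plane. After rescaling them by phases, $\tilde g$ and $\tilde h$ act on this plane as multiples of the matrices defining $a$ and $b$.

Let $\mathcal P\to\Gr_p(V')$ be the principal $P$-bundle of unitary frames, modulo scalars, of the tautological bundle. We have shown that $\Gamma$ has a fixed point in $\Gr_p(V')$, and that over every such point there is a $q\in\mathcal P$ with
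\begin{equation}\label{eq:frame}
gq=qa,\qquad hq=qb .
\end{equation}

\emph{Step 2: a base with a regular zero level.}
By \cite{Mos}, some unitary representation $V_0$ of $G$ contains a vector $v$ whose stabilizer is $\Gamma$. Put $V=V_0\oplus\C$. The line through $(v,1)$ has stabilizer $\Gamma$, and it extends to a $\Gamma$-invariant complete flag, since $\Gamma$ is abelian. Identify the flag manifold $\Fl(V)$ with the coadjoint orbit of $U(V)$ with eigenvalues $\Lambda=(\Lambda_1>\dots>\Lambda_{\dim V})$. Let
\[
B=\Fl(V)\times\Gr_p(V')\times\mathcal O,
\]
with $G$-moment map $\mu_\Lambda$. We choose the coadjoint orbit $\mathcal O$ of $G$ by the shifting trick, so that $B$ has a point $y_0$ with stabilizer $\Gamma$ and $\mu_\Lambda(y_0)=0$.

Since this stabilizer is finite, $d\mu_\Lambda$ is onto at $y_0$. Taking $\Gamma$-invariants, we see that $\mu_\Lambda:B^\Gamma\to(\g^*)^\Gamma$ is a submersion at $y_0$. So $\mu_\Lambda$ still has a zero on $B^\Gamma$ after any small change of $\Lambda$.

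Let $S\subseteq T$ be a circle. On each component of $B^S$, the value of the $S$-moment map is a constant plus $\sum_j\Lambda_jw_j$, where the $w_j$ are the $S$-weights of $V$ in some order. These weights are not all zero, since $S$ does not fix $v$. There are countably many circles, so after a small change of $\Lambda$ none of these values vanishes. Every infinite stabilizer contains a circle conjugate into $T$, so $0$ is then a regular value of $\mu_\Lambda$. Fix such a $\Lambda$, and fix $y\in B^\Gamma$ with $\mu_\Lambda(y)=0$.

\emph{Step 3: the manifold.}
Let $\hat X=\mathcal P\times_PX$, and choose a $PU(V')$-invariant connection $\theta$ on $\mathcal P$. We use minimal coupling \cite{GLS}. For small $\epsilon>0$, the form on $\Gr_p(V')$ plus $\epsilon$ times the coupling form is an invariant symplectic form on $\hat X$. Its moment map is that of $\Gr_p(V')$ plus $\epsilon\mu'$. Up to a sign convention, the component of $\mu'$ along a Lie algebra element $\sigma$ is $[q,x]\mapsto\langle\mu_X(x),\theta_q(\sigma^\sharp)\rangle$. In particular $\mu'$ vanishes wherever $\mu_X(x)=0$. Put
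\[
M=\Fl(V)\times\hat X\times\mathcal O,
\]
with the diagonal action of $G$. From now on we regard $\mathcal P$ as a bundle over $B$, so that $M=\mathcal P\times_PX$. For small $\epsilon$, the zero level $Z$ of $M$ lies over a neighborhood of $\mu_\Lambda^{-1}(0)$ on which $G$ acts locally freely. So $0$ is a regular value.

The group $U(V)\times PU(V')\times G$ acts on $M$ in a Hamiltonian fashion. Its maximal torus has finitely many fixed points in $B$, and it acts on the fiber over each of them through a surjection onto $T_P$. Its fixed set in $M$ is therefore a finite disjoint union of copies of $X^{T_P}$. By Lemma~\ref{lem:model} and Theorem~\ref{thm:split} with $H$ trivial, $K^*(M)$ is torsion-free.

\emph{Step 4: the sector of $g$.}
Let $\mathcal P_a=\{q\in\mathcal P:gq=qa\}$. The action of $g$ on the fiber of $\mathcal P$ over a point of $B^g$ defines a conjugacy class in $P$. This class is locally constant, because $g$ has finite order. So $\mathcal P_a$ is a principal $P^a$-bundle over an open and closed subset of $B^g$, and the part of $M^g$ over this subset is $\mathcal P_a\times_{P^a}X^a$. Hence
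\[
\mathcal S=Z\cap(\mathcal P_a\times_{P^a}F)
\]
is an open and closed $G^g$-invariant subset of $Z^g$. It has a $G^g$-invariant map
\[
\pi:\mathcal S\to F/P^a=Q,\qquad [q,x]\mapsto[x].
\]

Choose $q$ over $y$ satisfying \eqref{eq:frame}, and define $j(x)=[q,x]$ for $x\in F$. Since $\mu_\Lambda(y)=0$ and $\mu_X(F)=0$, the map $j$ takes values in $\mathcal S$. It is $\langle h\rangle$-equivariant if we let $h$ act on $F$ as $b$. The composite
\[
K^0(Q)\xrightarrow{\ \pi^*\ }K^0_{G^g}(\mathcal S)\xrightarrow{\ j^*\ }K^0_{\langle h\rangle}(F)
\]
is pullback along $F\to Q$. It has a left inverse: take invariants under the kernel of $\langle h\rangle\to\langle b\rangle$, and descend along the free action of $\langle b\rangle$. So $K^0(Q)$ is a direct summand of $K^0_{G^g}(\mathcal S)$, and hence of $\okf^0(\X)$. By Lemma~\ref{lem:model}, it has $p$-torsion.
\end{proof}

\end{document}
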